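# Rough Collisions of Connected Bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex body in $\mathbb R^d$ bounces elastically and without friction off a wall, and both surfaces carry microscopic asperities. We determine the collision laws which arise as the asperities shrink, assuming that the distance covered on the body by the point of contact during one collision tends to zero. They are exactly the Markov kernels which are local, are reversible, and conserve angular momentum about the point of contact. Each is produced by connected polyhedra, with at most 15 impacts per collision outside a set of vanishing measure. This extends Rudzis's classification for a disk with isolated satellites and answers his question about connected bodies. The assumption holds when asperities of depth $\tau$ cause $o(\tau^{-1/2})$ impacts. An example with $O(\tau^{-1/2})$ impacts shows that the conservation law can fail.

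## 1 Introduction

### 1.1 Motivation and main results

#### 1.1.1 Friction from geometry

Frictionless rigid bodies can exchange tangential momentum if their surfaces are rough. When the roughness is too fine to be seen, a short burst of elastic impacts looks like a single random collision. Which random collisions occur in this way?

Rudzis [9] studied this question for a disk and a periodic wall in the plane. The asperities of his disk are isolated points, called satellites, whose spacing $\rho$ is much larger than the square root of the scale $\epsilon$ of the wall. Suppose that $\epsilon$ shrinks at a sufficiently fast, non-explicit rate depending on the shapes of the walls. His main theorem [9, §1.3.7] says that the limiting laws are then exactly those which fix the configuration and act on velocities by
$$\widetilde{\mathbb P}(\theta,d\theta')\,\delta_{\pi-\psi}(d\psi'),\tag{1.1}$$
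with $\widetilde{\mathbb P}$ symmetric for $\sin\theta\,d\theta$. Here $(\theta,\psi)$ are spherical coordinates whose pole is the rolling velocity. He leaves open whether there is a similar theorem for a connected body. He also expects that other asperities on the disk give no new laws [9, §1.3.1].

#### 1.1.2 Main results: informal description

We allow any dimension, any smooth body of positive curvature, any nondegenerate mass distribution, and general asperities on both surfaces. We impose neither periodicity nor a rate. Our results are the following.

- Under a condition on the travel of the contact point, every limit is local, reversible, and conserves angular momentum about the contact point. The condition always holds in the satellite model.
- Every kernel with these three properties is a limit for connected polyhedra. Even for the disk this class is larger than (1.1), since the kernel may depend measurably on position, orientation and rolling speed.
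- Without the condition, the conservation law can fail. Thus the satellite model does not exhaust the possible limits.

#### 1.1.3 Organization

We discuss earlier work in §1.2 and state the results in §1.3. Examples, including the counterexample, are in §2. General facts about the billiard are collected in §3. The parts of the microstructure are built in §4 and assembled in §5.

### 1.2 Rough billiards

For a point particle, the scattering laws of rough surfaces were characterized by Plakhov [7], [8, Ch. 4] and, in the plane, by Angel, Burdzy and Sheffield [1]. These authors use cavities with small openings, in which focusing mirrors exchange narrow beams, and fill the surface with smaller and smaller copies of a cavity. We use both ideas, and Lemma 4.2 is a variant of their mirror constructions. A satellite can explore such a cavity as a point particle does. A connected asperity cannot, since it has to bring its stem along.

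Cox, Feres and Ward [5] classified linear collision laws of rigid bodies from physical axioms. The splitting of velocities in §1.3.3 is theirs. The definition of a rough collision law, and the idea of magnifying the configuration space until it resembles a cylinder, come from [9]. Rudzis later studied ergodic properties of the laws (1.1) in [10].

Our locks combine the description of configuration obstacles as Minkowski differences [6] with Sidon-type sets of distinct distances. The device in Lemma 4.3 is modeled on Foucault's rotating mirror, and it erases its own measurement as in Bennett's reversible computation [2].

### 1.3 Body and wall model

#### 1.3.1 Rigid body system

Fix $d\ge2$ and put $m=d(d-1)/2$. Write points of $\mathbb R^d$ as $z=(x,z_d)$, and let $\mathbf H=\{z_d=0\}$ and $W_0=\{z_d\le0\}$. Let $D_0$ be a convex body with smooth boundary of positive curvature. Let $D_0^\tau$ be the set of points at distance at least $\tau$ from its complement. A *pair of depth* $\tau$ consists of closed sets $D,W$ with
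$$D_0^\tau\subset D\subset D_0,\qquad \{z_d\le-\tau\}\subset W\subset W_0 .$$

A configuration is a rigid motion $q\in SE(d)$, and it is *free* if $qD\cap W=\emptyset$. A fixed mass distribution with nondegenerate inertia defines the kinetic energy metric. The system follows unit speed geodesics and reflects specularly at the boundary of the set of free configurations. Each reflection is an *impact*.

We consider only pairs for which this billiard is well defined. By this we mean that almost every motion exists for all time and has locally finitely many impacts, each transversal to a $C^2$ piece of the boundary. The flow then preserves Liouville measure, and passage maps between hypersurfaces preserve the flux measure. This is standard for piecewise smooth boundaries [4, Ch. 6]. It covers locally semialgebraic pairs and the model of [9].

#### 1.3.2 Collision laws

Let $\mathbf P$ be the hypersurface of configurations in which $qD_0$ rests on $\mathbf H$. Let $\mathcal X$ be the set of states $(q,w)$ with $q\in\mathbf P$ and $w$ a unit velocity pointing away from the wall. The flux measure is $\Lambda=\langle w,\nu_q\rangle\,dq\,dw$, where $\nu_q$ is the unit normal of $\mathbf P$.

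Start the system at $(q,-w)$ and let $K(q,w)\in\mathcal X$ be its state on returning to $\mathbf P$. Denote the duration of this collision by $\bar t$ and its number of impacts by $N$. Its *travel* is
$$\ell=\inf\sum_{i=1}^{N-1}|b_{i+1}-b_i|,$$
where $b_i\in D$ ranges over the points touching the wall at the $i$th impact. If the system does not return, put $K(q,w)=(q,w)$ and $\bar t=N=\ell=\infty$. The map $K$ is a $\Lambda$-preserving involution.

A Markov kernel $\mathbb K$ on $\mathcal X$ is the *limit* of a sequence of pairs of depths $\tau_n\to0$ if
$$\Lambda(ds)\,\delta_{K_n(s)}(ds')\longrightarrow\Lambda(ds)\,\mathbb K(s,ds')$$
against $C_c(\mathcal X^2)$. The sequence is *tame* if $\ell_n\to0$ in measure. Convergence and boundedness in measure are always meant on compact sets.

#### 1.3.3 Coordinates on $\mathcal X$

At $q\in\mathbf P$, the velocities for which the contact point is at rest form the $m$-dimensional *rolling space*. Its orthogonal complement is the $d$-dimensional *impulse space*, which contains $\nu_q$. The rolling component of a velocity and the angular momentum about the contact point determine each other.

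Choose orthonormal bases of the two spaces, piecewise smoothly in $q$, with $\nu_q$ last in the impulse space. Let $\mathbb B$ be the open unit ball of $\mathbb R^{d-1}$ and put $v(\xi)=(\xi,\sqrt{1-|\xi|^2})$. We write
$$w=\frac{(v(\xi),\lambda)}{\sqrt{1+|\lambda|^2}},\qquad \Lambda=\frac{dq\,d\xi\,d\lambda}{(1+|\lambda|^2)^{(d+m+1)/2}},\qquad \xi\in\mathbb B,\ \lambda\in\mathbb R^m.\tag{1.2}$$
Let $A_q\in GL(d)$ send impulse coordinates to the velocity of the contact point. For the disk, $\xi=\cos\theta$ and $\lambda=\cot\psi$.

We call $\mathbb K$ *admissible* if, almost everywhere,
$$\mathbb K=\delta_q(dq')\,P_{q,\lambda}(\xi,d\xi')\,\delta_{-\lambda}(d\lambda'),\qquad P_{q,\lambda}(\xi,d\xi')\,d\xi=P_{q,-\lambda}(\xi',d\xi)\,d\xi'.\tag{1.3}$$
Since the incoming velocity is $-w$, this says that $\mathbb K$ fixes the configuration, conserves the rolling component, and is symmetric for $\Lambda$. We call $\mathbb K$ *blind* if in addition $P_{q,\lambda}$ does not depend on $\lambda$.

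#### 1.3.4 Main results

A *solid* is the closure of a connected open set.

**Theorem 1.1.** *For a Markov kernel $\mathbb K$ on $\mathcal X$, the following are equivalent.*

*(a) $\mathbb K$ is admissible.*

*(b) $\mathbb K$ is the limit of a tame sequence.*

*(c) $\mathbb K$ is the limit of a sequence of pairs of polyhedral solids such that $\Lambda(E\cap\{N_n>15\})\to0$ for every compact $E$.*

*If $\mathbb K$ is blind, then 15 may be replaced by 3.*

**Proposition 1.2.** *A sequence of pairs with $\tau_n\to0$ is tame in each of the following cases.*

*(i) $N_n\sqrt{\tau_n}\to0$ in measure.*

*(ii) The boundary of the set of free configurations has area $o(\tau_n^{-1/2})$ in each compact set.*

*(iii) The body is a disk with satellites at spacing $\rho_n\to0$, as in [9], and the wall is any wall of depth $\epsilon_n=o(\rho_n^2)$.*

**Theorem 1.3.** *For the disk there is a sequence of pairs of solids with $\tau_n\to0$ and $N_n\sqrt{\tau_n}$ bounded in measure, whose limit exists and does not conserve the rolling component.*

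Thus the exponent in Proposition 1.2(i) is sharp. We do not classify the limits of sequences which are not tame, and we obtain no rates of convergence.

#### 1.3.5 Outline of proof of main results

The main work is the implication (a)$\Rightarrow$(c).

*Step 1.* We realize blind laws for a point particle, using a cavity in which every mirror rests on a straight support.

*Step 2.* We put each mirror in its own pit in the wall, and give the body a connected key with one leg for each pit. When all legs enter their pits, the key moves like a point in the cavity. This happens with small probability. Otherwise one tip lands on a flat face, and we repeat the construction there on a smaller scale. This gives all blind laws with 3 impacts.

*Step 3.* Step 2 lets us coat a mirror with a blind law that varies rapidly with the orientation of the body. Five reflections from coated mirrors suffice to measure $\lambda$, act on the result, and erase the measurement. This gives all admissible laws with $5\cdot3$ impacts.

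## 2 Examples

### 2.1 Admissible laws

Smooth and no-slip collisions are given by $\xi'=-\xi$ and $\xi'=\xi$. More generally, the linear collision laws of [5] correspond to orthogonal involutions of $\xi$. All of these are blind, so connected bodies produce them in every dimension with three impacts.

For a law outside (1.1), let the collision be no-slip when $|\lambda|<1$ and smooth otherwise. One may also choose any Lebesgue-preserving kernel on $\mathbb B$ for $\lambda_1>0$ and use its adjoint for $\lambda_1<0$.

### 2.2 Slanted bristles

Here we prove Theorem 1.3, using Lemmas 3.1 and 3.2 below. The idea is to make two bristles exert a couple.

Let $D_0$ be the unit disk, with a rotationally symmetric mass $M$ and moment of inertia $J$. An impulse $k$ at the bottom point changes the velocity $u$ of that point by $Gk$, where $G=\operatorname{diag}(M^{-1}+J^{-1},M^{-1})$. Put
$$n=(1,1)/\sqrt2,\qquad e=(-1,1)/\sqrt2,\qquad n'=G^{-1}e/|G^{-1}e|.$$
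Let $\nu,\nu'$ be the unit velocities produced from rest by impulses along $n,n'$. They are orthogonal because $n\cdot Gn'=0$. Write $a,a'$ for the components of the velocity along them. Then $n\cdot u$ is a fixed positive multiple of $a$. Fix a small $\vartheta>0$ such that, when $|a|\le3\vartheta$ and $|a'|\ge1/3$, the component $u_2$ is bounded away from zero and has the sign of $a'$.

Let $\kappa$ be large, let $\rho\to0$ with $2\pi/\rho$ an integer, and put $g=\kappa\rho^3$. Constants below do not depend on $\kappa$, provided $\rho$ is small in terms of $\kappa$.

The body is the disk of radius $1-\rho^2$ together with triangular bristles of thickness $\rho^4$. Their tips lie on the unit circle at spacing $\rho$. Each bristle is parallel to $e$ when its tip is at the bottom.

The wall has triangular bristles of thickness $\rho^4$ along the lines $n\cdot z\in g\mathbb Z$, with tips on $\mathbf H$. The channel between two neighbors ends in a floor perpendicular to $n'$, at height $-\rho^2/2+O(g)$. This pair has depth $\tau=\rho^2$.

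*Step 1: the number of impacts.* The inner disk never touches the wall, and for each orientation at most three bristles can. Almost surely, each impact is either a *side impact*, with impulse direction $\pm n+O(\rho)$, or a *floor impact*. The respective normals in configuration space are $\pm\nu+O(\rho)$ and $\nu'+O(\rho)$.

At a fixed orientation, the translations giving contact form curves of length $O(\rho^2)$ per channel. The boundary therefore has local area $O(\rho^2/g)$. By Lemma 3.2, the mean number of impacts in the first unit of time is $O(1/(\kappa\rho))$. Also $\bar t\to0$ in measure, so $N\sqrt\tau$ is bounded in measure.

*Step 2: initial states.* Consider orientations within $\rho/10$ of one in which the two lowest tips $z^1,z^2$ are level. Their heights differ by at most $(0.1+o(1))\rho^2$, and no other bristle can reach $\mathbf H$. Put $X_j=n\cdot z^j/g$. The derivative of $X_2-X_1$ with respect to the orientation has modulus $(1+o(1))\rho/(\sqrt2g)$. Hence $X_2-X_1$ is asymptotically uniform modulo 1.

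Take the incoming states with these orientations, with horizontal position in $[0,1]$, and with
$$X_2-X_1\in[0.4,0.6]\pmod 1,\qquad \vartheta\le a\le2\vartheta,\qquad a'\le-1/2 .$$
Their measure is bounded below. By Markov's inequality, at least half of them have at most $C/(\kappa\rho)$ impacts in the first unit of time. Follow one of these.

*Step 3: descent and ascent.* Up to errors $O(\rho)$, a side impact reverses $a$ and preserves $a'$, and a floor impact does the opposite. So $|a|$ and $|a'|$ change by $O(1/\kappa)$ in total. For large $\kappa$ the tips descend monotonically, there is one floor impact, and the tips ascend monotonically.

The collision lasts $O(\rho^2)$, so $X_2-X_1$ stays in $[0.3,0.7]$ modulo 1. Both tips are below $\mathbf H$ during a single time interval, of length at least $c\rho^2$.

*Step 4: the couple.* During that interval each bristle stays in one channel. Let $\chi_j\in[0,1]$ be the fractional part of $X_j$. Along the part of bristle $j$ below $\mathbf H$, the function $n\cdot z/g$ varies by $O(1/\kappa)$. Thus this bristle can be pushed along $n$ only when $\chi_j=O(1/\kappa)$, and along $-n$ only when $1-\chi_j=O(1/\kappa)$.

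Since $|\chi_2-\chi_1|\ge0.3$ throughout, one bristle is pushed only along $n$ and the other only along $-n$. They lie on opposite sides of the initial point of tangency $p_0$, at horizontal distance at least $0.3\rho$ and vertical distance $O(\rho^2)$. Every side impact in the interval therefore changes the angular momentum about $p_0$ by at least $c\rho$, always with the same sign. There are at least $c\rho^2/g=c/(\kappa\rho)$ such impacts, because $X_1$ is confined to a unit interval and moves with speed at least $c/g$.

Before and after the interval only one bristle is involved. The angular momentum about a fixed point within $O(\rho^2)$ of that bristle changes by $O(\rho^2N)=O(\rho)$. Moving the reference point to $p_0$ costs $O(\rho)$, as does the floor impact. The total change is thus at least $c/\kappa-O(\rho)$.

Fix $\kappa$. Since the maps $K$ preserve $\Lambda$, a subsequence converges to a Markov kernel. This kernel changes the angular momentum about the contact point by at least $c/\kappa$ on a set of positive measure. $\square$

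## 3 Elementary Properties of the Billiard System

### 3.1 Impulses and mean values

**Lemma 3.1.** *An impact conserves angular momentum about each point of contact. If the wall is a half-space near that point, the impulse is normal to the wall.*

*Proof.* Let $b\in D$ and $qb\in W$. The submanifold $\{q':q'b=qb\}$ contains no free configuration, so it is tangent at $q$ to the boundary. Specular reflection preserves the momenta along it, which are the angular momenta about $qb$. In the half-space case, the same argument applies to the hypersurface $\{q':q'b\in\partial W\}$. $\square$

The next lemma is the usual mean return time argument of Kac and Santaló.

**Lemma 3.2.** *Let $E\subset\mathcal X$ be compact. Let $N^1$ count the impacts of the collision up to time 1, and let $\mathcal A$ be the area of the boundary within distance 1 of the configurations of $E$. For small $\tau$,*
$$\int_E\min(\bar t,1)\,d\Lambda\le C_E\,\tau,\qquad \int_EN^1\,d\Lambda\le C\mathcal A .$$

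*Proof.* During a collision the lowest point of $qD_0$ has height in $[-2\tau,0]$. Distinct collisions have no state in common. The first integral is therefore the Liouville measure of a subset of a bounded layer of thickness $2\tau$. The second is the flux measure of a set of states over a part of the boundary of area at most $\mathcal A$. $\square$

### 3.2 Round contacts and simple laws

Now let $D$ be any compact solid and $W$ any polyhedral solid. A configuration $q$ is a *round contact* if:

- $qD\cap W$ is a single point $qb$;
- $W$ is a half-space near $qb$;
- $D$ is convex near $b$, with smooth boundary of positive curvature.

Round contacts form a smooth hypersurface. The outgoing unit velocities over it form a space $\mathcal X(D,W)$, to which (1.2) and (1.3) apply unchanged. In particular $\mathcal X=\mathcal X(D_0,W_0)$.

A *law* is an admissible deterministic kernel, that is, a $\Lambda$-preserving involution
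$$S(q,\xi,\lambda)=(q,T_{q,\lambda}\xi,-\lambda).$$
A *cube permutation* of $\mathbb B$ permutes by translations finitely many grid cubes compactly contained in $\mathbb B$, and fixes all other points. A law is *simple* if there are finite partitions of the $q$-space and the $\lambda$-space, with null boundaries, such that $T_{q,\lambda}$ is a fixed cube permutation on each product of parts.

**Lemma 3.3.** *Every admissible kernel is a weak limit of simple laws, which may be chosen blind if the kernel is blind. If the kernel is a law, the convergence is in measure.*

*Proof.* Take small grid cubes $C_1,\dots,C_k$ filling most of $\mathbb B$. Cover most of a large compact part of $\{\lambda_1>0\}$ by small product cells $Z$ in $(q,\lambda)$. Let $a_{ij}$ be the average over $Z\times C_i$ of $P_{q,\lambda}(\xi,C_j)$. By (1.3), the row and column sums are at most 1.

Divide each cube into $M\gg k$ congruent subcubes. Choose a permutation sending at least $\lfloor Ma_{ij}\rfloor$ subcubes of $C_i$ into $C_j$. Use it on $Z$, use its inverse on the image of $Z$ under $\lambda\mapsto-\lambda$, and use the identity elsewhere. Over $Z$, the two joint distributions give the sets $Z\times C_i\times C_j$ the same masses, up to a total relative error $O(k/M+|\mathbb B\setminus\bigcup C_i|)$. This proves weak convergence.

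In the blind case take cells in $q$ alone. Then $(a_{ij})$ is symmetric, and the permutation may be chosen to be an involution. The last assertion follows from Lusin's theorem. $\square$

## 4 Cavities, Locks and Keys

### 4.1 Cavities and their stability

A *cavity* is a finite family of *blocks*
$$O_k=\Gamma_k-[0,\infty)f_k,$$
where each $f_k\in\mathbb R^d$ has last coordinate 1. There are two kinds of block.

- There are $2(d-1)$ *roof blocks*, with $\Gamma_k=\{x\in\mathbf H:\pm x_i\ge\delta\}$ and $f_k=e_d\mp e_i/\gamma$, where $\gamma,\delta>0$ are small. They leave the *opening* $Q=(-\delta,\delta)^{d-1}$ in $\mathbf H$.
- In each other block, $\Gamma_k$ is a *mirror*: a compact piecewise smooth graph in the direction $f_k$, over a $(d-1)$-dimensional solid, lying in $\{z_d<0,\ |z|<2\}$.

The roof blocks are disjoint from the convex cone
$$\mathsf C=\{z_d\le-2\gamma|x|_\infty\}.$$

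A point particle moves in the cavity and carries a *clock* $y$, which lies in a flat torus $\mathbb T$ of dimension $m$ and has constant velocity $\lambda$. A mirror is either specular or *coated*. A coating is a family of flux-preserving involutions of the outgoing hemisphere, indexed by the point of the mirror and by $y$, and jointly continuous almost everywhere. It is applied to the reversed incoming direction, and the speed is kept. The resulting dynamics preserves the flux measure times $dy\,d\lambda$.

The *datum* $(x,\xi,y,\lambda)$ specifies the orbit which crosses $x\in Q$ at time 0 with velocity $-v(\xi)$ and clock reading $y$. We take $x,\xi,y$ uniform, and give $\lambda$ the normalized density in (1.2).

A datum is *clean* if its orbit leaves through $Q$ after finitely many impacts and touches no block except at these. Each impact must be transversal, at a continuity point of the reflection rule, and at an interior point of a smooth face of a mirror which lies in no other block. We follow a clean orbit from time $-1$ until one unit of time after it leaves.

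A *$\zeta$-orbit* is a continuous, piecewise $C^2$ path $(z,y)$ with the following properties while $|z|\le3$.

- **O1.** Between impacts its acceleration is at most $\zeta$.
- **O2.** Impacts occur only within $\zeta$ of a block, and the $\zeta$-ball about $z$ is never contained in a block.
- **O3.** Suppose that at an impact this ball meets the boundaries of the blocks only in the interior of one face of a mirror, with normal $n$. Then the incoming velocity has $\dot z\cdot n\le\zeta$. If $\dot z\cdot n<-\zeta$, the incoming and outgoing states are within $\zeta$ of those of an exact reflection on that face.

**Lemma 4.1.** *Given a compact set $\mathcal G$ of clean data and $\eta>0$, there is $\zeta>0$ with the following property. Any $\zeta$-orbit starting within $\zeta$ of an orbit from $\mathcal G$ has the same number of impacts, stays within $\eta$ of it in position, and ends within $\eta$ of it in velocity.*

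*Proof.* By compactness it suffices to treat $\zeta_j$-orbits, with $\zeta_j\to0$, whose initial states converge to that of one clean orbit. By O1 and O2 they follow its first segment, and an impact occurs arbitrarily near the end of that segment. By O3 and continuity of the rule, the outgoing states converge to the exact one. Then $\dot z\cdot n$ is bounded below by a positive constant, so O3 excludes a second impact nearby. Continue by induction along the segments. $\square$

A cavity *performs* a family $(T_\lambda)$ *with accuracy $\eta$ and $N$ impacts* if there is a compact set $\mathcal G$ of clean data, of probability greater than $1-\eta$, whose orbits have at most $N$ impacts and exit velocity within $\eta$ of $v(T_\lambda\xi)$.

We may make the mirrors polyhedral at an arbitrarily small cost in accuracy. Indeed, approximate them in $C^1$ by piecewise affine graphs, and transfer the coatings by rotations near the identity. The new orbits are $\zeta$-orbits of the old cavity. By preservation of measure, almost all of them avoid edges and discontinuities.

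### 4.2 A cavity for blind laws

We use the theorem of Frobenius that every real square matrix is a product of two real symmetric matrices [3].

**Lemma 4.2.** *Every involutive cube permutation $T$ is performed, with any accuracy and 3 impacts, by a specular cavity.*

*Proof. Step 1: small mirrors.* Let $\xi_0$ be interior to a cube moved by $T$, with $\xi_0+T\xi_0\ne0$. Put $v_0=v(\xi_0)$ and $v_0'=v(T\xi_0)$. Let $\phi,\phi'$ be signed distance functions to hypersurfaces through 0, with gradients $v_0,v_0'$ there. We may prescribe their Hessians on $v_0^\perp$ and $v_0'^\perp$ to be any invertible symmetric operators $P,P'$.

Let $\Gamma$ be a small piece of $\{\phi+\phi'=0\}$ about 0. At $p\in\Gamma$ it reflects $\nabla\phi(p)$ to $-\nabla\phi'(p)$. Writing these two gradients as $v(\xi)$ and $v(F\xi)$ defines a local diffeomorphism $F$. As a map of unit vectors, its differential at $v_0$ is $P'\mathsf RP^{-1}$, where $\mathsf R$ is reflection in $T_0\Gamma$. By the theorem of Frobenius we may arrange that $DF(\xi_0)=I$.

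The downward normal $n_0$ of $\Gamma$ at 0 has a nonzero horizontal part. Let $h$ be the positive multiple of this part with $|h|_\infty=1$, and put $f=e_d+h/\gamma$. The vectors $h,-v_0,-v_0'$ all have positive inner product with $n_0$, while chords of a small $\Gamma$ are nearly orthogonal to $n_0$. Consequently, for small $\Gamma$ and all small $\gamma$, the mirror is a graph in the direction $f$. For the same reason, the half-lines from $p$ in the directions $-\nabla\phi(p)$ and $-\nabla\phi'(p)$ meet $\Gamma-[0,\infty)f$ only at $p$.

Fix a small $\eta'$. On every sufficiently small ball $U$ about $\xi_0$ we have $\|DF-I\|<\eta'$. If $U^*$ is the concentric closed ball of relative radius $1-\eta'$, then $F(U^*)\subset TU$. Apply Vitali's covering theorem in one cube of each exchanged pair. We obtain finitely many small mirrors whose sets $U^*$ and $F(U^*)$ are disjoint and fill all but $O(\eta')$ of the moved cubes.

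Also choose finitely many disjoint closed balls filling most of the set fixed by $T$. For these we use the pieces $\{-v(\xi)\}$ of the unit sphere as mirrors. Fix $\gamma$ so small that all directions $-v(\xi)$ in use are interior to $\mathsf C$.

*Step 2: large mirrors.* Place a small mirror at $c+\beta\Gamma$. For $p\in\Gamma$, define $t(p)$ and $M(p)$ by
$$M=c+\beta p-t\nabla\phi(p),\qquad |M|+t-\beta\phi(p)=2.$$
When $c=0$ and $\beta=0$, the solution is $t=1$, $M=-\nabla\phi$. For small $c$ and $\beta$, the implicit function theorem gives an embedded mirror $M(\Gamma)$, smoothly close to a piece of the unit sphere.

Differentiating the two equations gives $(M/|M|-\nabla\phi)\cdot dM=0$. Hence a ray from 0 to $M(p)$ is reflected toward $c+\beta p$, in the direction $\nabla\phi(p)$. The same construction with $\phi'$ gives a mirror returning it to 0. The resulting map $\xi\mapsto\xi'$ tends to $F$ in $C^1$ as $c,\beta\to0$. All large and spherical mirrors get the direction $f_k=e_d$.

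*Step 3: absence of obstructions.* For the $k$th small mirror take
$$c_k=-r_k(h_k+2\gamma e_d),$$
with small distinct $r_k>0$. Then $c_k\in\partial\mathsf C$, and the ray $c_k-(0,\infty)f_k$ lies outside $\mathsf C$.

As $\beta\to0$, the $k$th small block shrinks to this ray. The orbits from 0 which use it tend to broken lines lying in the interior of $\mathsf C$, except at 0 and $c_k$. For small $\beta$ they therefore miss the other small blocks. By Step 1 they touch their own block only at the impact. The orbits using a spherical mirror likewise miss all small blocks.

As the $r_k$ tend to zero, all these orbits tend to radial segments. The large mirrors tend in $C^1$ to disjoint pieces of the lower unit hemisphere, whose blocks lie outside the open unit ball. So the large blocks cause no obstruction either.

*Step 4: the opening.* Let an orbit enter $\mathbf H$ at $x$ near 0 and leave at $x'$. Its length below $\mathbf H$ has differential $\xi\cdot dx+\xi'\cdot dx'$, so this form is closed. Since $x'=0$ whenever $x=0$, it follows that
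$$(\partial_\xi\xi')^{\mathsf T}\,\partial_xx'=-I\qquad\text{at }x=0.$$
Thus $|x'+x|\le C\eta'|x|$ for small $x$, uniformly for $\xi$ in a compact subset of the interiors of the sets in use. Choose $\delta$ last. Orbits with such $\xi$ and with $x\in(1-C'\eta')Q$ then leave through $Q$ and are clean. $\square$

### 4.3 A cavity which measures the rolling velocity

**Lemma 4.3.** *Let $(T_\lambda)$ be a family of cube permutations which takes finitely many values, is locally constant off a closed null set, and satisfies $T_{-\lambda}=T_\lambda^{-1}$. It is performed, with any accuracy and 5 impacts, by a coated cavity.*

*Proof.* Every finite permutation is a product of two involutions. For $\lambda_1>0$ choose involutive cube permutations $U_\lambda,U_{-\lambda}$, depending only on $T_\lambda$, with
$$T_\lambda=U_\lambda U_{-\lambda}.$$
The same identity then holds for $\lambda_1<0$. Choose $M$ large and $\beta$ small. Outside a set of small probability, $\beta<|\lambda|_\infty<M$ and $T$ is constant on $\lambda+B$, where $B=(-\beta,\beta)^m$. Let $\mathbb T=(\mathbb R/4M\mathbb Z)^m$, represented by $[-2M,2M)^m$.

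*Step 1: the mirrors.* Put $Q_1=(-1,1)^{d-1}$. Choose a closed cube
$$\mathsf F\subset\{x_1>2,\ x_1>|x_i|\text{ for }i>1\}\qquad\text{with}\qquad |\mathsf F|/|Q_1|=|\mathbb T|/|B|.$$
By regrouping binary digits, choose bijections modulo null sets $\varphi:Q_1\to B$ and $\Phi:\mathsf F\to\mathbb T$. They multiply measure by the same constant, and they and their inverses are continuous almost everywhere.

There are two mirrors. The *cap* is a compact cap of the lower unit hemisphere, with $f=e_d$. We take it so large that its interior contains $-v(\xi)$ for most $\xi$, including all the cubes. The *window* is
$$\{\delta(x,-2\gamma x_1):x\in\mathsf F\}\subset\partial\mathsf C,\qquad f=e_d-e_1/\gamma.$$
The rest of its block lies outside $\mathsf C$. Chords between the cap and the window are therefore unobstructed for small $\gamma$. So are chords between the cap and $Q=\delta Q_1$, since their slopes are bounded below.

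*Step 2: the coatings.* For $y\in\mathbb T$ define a measure-preserving involution $I_y$ of $\mathbf H$ as follows.

- It exchanges $x\in Q_1$ with $\Phi^{-1}(y+\varphi(x))$.
- If $x\in\mathsf F$ and $\Phi(x)-y\notin B$, it sends $x$ to $\Phi^{-1}(2y-\Phi(x))$.
- It fixes all other points.

At the point $-v(\xi)$ of the cap, write the tangential component of an outgoing unit vector as $\delta\pi_\xi x$, where $\pi_\xi:\mathbf H\to v(\xi)^\perp$ is orthogonal projection. The flux measure is a multiple of $dx$. For small $\delta$ we may therefore coat the cap by $x\mapsto I_yx$.

At the point of the window with parameter $x$, use the map
$$-v(\xi)\mapsto-v(U_{\Phi(x)-y}\,\xi),$$
conjugated by the small rotation taking $-e_d$ to the normal of the window.

*Step 3: the orbit.* Let $\gamma,\delta\to0$. Every chord then has length tending to 1. A chord at $-v(\xi)$ with tangential parameter $x$ joins that point to $\delta(x+o(1))$. In the limit, the cap changes only $x$ and the window changes only $\xi$.

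Suppose the particle enters at $\delta x$, and put $b=\varphi(x)$. Let $y$ be the clock reading at the first impact. The limiting orbit is as follows.

| Impact | Clock | Value of $\Phi$ afterward | Effect |
|---|---|---|---|
| cap | $y$ | $y+b$ | aims at the window |
| window | $y+\lambda$ | $y+b$ | applies $U_{b-\lambda}$ |
| cap | $y+2\lambda$ | $y+4\lambda-b$ | aims at the window |
| window | $y+3\lambda$ | $y+4\lambda-b$ | applies $U_{\lambda-b}$ |
| cap | $y+4\lambda$ | none | aims at $\varphi^{-1}(-b)\in Q_1$ |

The third line uses $b-2\lambda\notin B$ in $\mathbb T$, and the fifth uses $-b\in B$. The total action on $\xi$ is
$$U_{\lambda-b}U_{b-\lambda}=T_{\lambda-b}=T_\lambda .$$
For almost every datum, every map in this list is evaluated at a point of continuity. The actual orbits therefore converge to the listed one as $\gamma,\delta\to0$. By preservation of measure, almost all of them meet only continuity points of the coatings. Fixing small $\gamma,\delta$ and passing to a compact set of data proves the lemma. $\square$

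### 4.4 Locks and keys

Fix a cavity with polyhedral mirrors. Let $\mathsf S\cong SO(d-1)$ be a group of linear maps of $\mathbb R^d$ which preserves $z_d$ and acts on $\mathbf H$ as the rotation group of a Euclidean norm $\|\cdot\|$. Its elements are called *spins*.

Add $d-1$ *guide indices* to the indices of the blocks, with $O_k=\emptyset$ and $f_k=e_d$. Let $R>5+4\max|f_k|$ and $\Pi=(-R,R)^{d-1}\times(-R,0]$. Given widely separated points $t_k\in\mathbf H$, remove from $W_0$ the *pits*
$$t_k+(\Pi\setminus O_k),$$
and repeat them along a very sparse lattice in $\mathbf H$. The result is the *lock*. It is a polyhedral solid, since each block runs into a side or the bottom of $\Pi$. The intersection of a pit with $\mathbf H$ is its *mouth*.

The *key* consists of the *legs* $t_k+[0,4]f_k$, joined by segments at height 4. The points $t_k$ are its *tips*. A *blank key* has just two legs, both in the direction $e_d$.

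A *placement* $(x,\sigma)$ puts the tips at $x+\sigma t_k$. We give placements the uniform probability, with $x$ taken modulo the lattice and $\sigma\in\mathsf S$. A placement *falls* if every tip lies in a mouth.

**Lemma 4.4.** *Given $\eta>0$, one can choose the lock, the two keys and a neighborhood $V$ of $1\in\mathsf S$ so that the following hold.*

*(i) The blank key never falls. The key falls only for spins within $\eta$ of $1$.*

*(ii) Let $\varrho>0$ be the probability of $Q\times V$. The union of $Q\times V$ and the falling placements has probability at most $(1+\eta)\varrho$.*

*(iii) Turn the key by $\sigma\in V$ and translate it by $z$, with $|z|\le3$. Then leg $k$ of a block is within $\eta$ of $t_k+z+[0,4]f_k$. Within distance 1 of this segment the lock coincides with $t_k+O_k$. The rest of the key is at distance at least $1/2$ from the lock.*

Observe that $t_k+z+[0,4]f_k$ meets $t_k+O_k$ exactly when $z\in O_k$. So (iii) says that the key moves like a point in the cavity.

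*Proof.* Let $\Delta$ be the $\|\cdot\|$-diameter of $(-R,R)^{d-1}$. Choose a basis $a_1,\dots,a_{d-1}$ of $\mathbf H$, with no $a_i$ orthogonal to $a_1$, such that the numbers $\|a_i\|$ and $\|a_i-a_j\|$, $i<j$, are all distinct. Put the block tips at $C2^ka_1$ and the guide tips at $La_i$. We have
$$\|La_i-C2^ka_1\|=L\|a_i\|-C2^k\langle a_1,a_i\rangle/\|a_i\|+o(1)\qquad(L\to\infty).$$
Hence, for a large $C$ and all sufficiently large $L$, the distances between tips exceed $4\Delta$ and differ from each other by more than $2\Delta$. Take the lattice spacing much larger than the key. Put the tips of the blank key at distance $2\Delta$, so that it cannot fall.

If the key falls, comparison of distances shows that any two tips occupy their own two pits, in some order and in one period. There are at least three tips, so each occupies its own pit. Comparing the guide tips with one block tip gives $\sigma=\exp(X/L)$, with $X$ bounded independently of $L$. This proves (i).

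Put $|X|_*=\max_i|Xa_i|_\infty$, which is a norm on the Lie algebra of $\mathsf S$. As $L\to\infty$, the roof tips force $x\in(1+o(1))Q$, and the guide tips force $|X|_*<R+1$. Let
$$V=\{\exp(X/L):|X|_*<R-5\}.$$
The ratio of the two probabilities in (ii) is at most
$$(1+o(1))\left(\frac{R+1}{R-5}\right)^{\dim\mathsf S}.$$
Taking $R$ large before choosing $C$ and $L$ gives (ii).

For $\sigma\in V$ the block legs are displaced by $O(1/L)$. The guide legs stay well inside their pits, and the joining segments stay at height at least 1. This gives (iii). $\square$

## 5 Proofs of Main Results

### 5.1 The conservation law

*Proof of Proposition 1.2.* During a collision, the part of $qD_0$ below $\mathbf H$ has diameter $O(\sqrt\tau)$. The lowest point moves over $D_0$ at bounded speed. Thus $\ell\le C(N\sqrt\tau+\bar t)$, and Lemma 3.2 gives (i) and (ii).

In case (iii) the depth is $O(\rho^2)$. By Lemma 3.2 the orientation changes by $O(\rho^2)$ in measure. A satellite other than the lowest can touch the wall only within $O(\epsilon/\rho)$ of an orientation at which the two lowest satellites are level. These orientations are spaced $\rho$ apart, and both quantities are $o(\rho)$. So $\ell=0$ outside a set of vanishing measure. $\square$

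*Proof of Theorem 1.1, (c)$\Rightarrow$(b)$\Rightarrow$(a).* The first implication is Proposition 1.2(i).

Assume (b). Symmetry passes to the limit from the involutions $K_n$. Lemma 3.2 gives $\bar t_n\to0$ in measure, so the limit fixes $q$.

For $b\in D$, let $\mathcal L_b$ be the angular momentum about the moving point $q(t)b$. It is Lipschitz in $b$, and Lipschitz in time between impacts. By Lemma 3.1, $\mathcal L_{b_i}$ is unchanged at the $i$th impact. The points $b_1$ and $b_N$ are within $C(\sqrt\tau+\bar t)$ of the initial and final points of tangency. Hence the angular momentum about the point of tangency changes by at most
$$C(\ell+\bar t+\sqrt\tau),$$
which tends to zero in measure. $\square$

### 5.2 Fitting keys to the body

Let $(D,W)$ be as in §3.2. A *refinement of size $\eta$* is a pair of solids $D'\supset D$ and $W'\subset W$, with $W'$ polyhedral, which differ from $D$ and $W$ only in bounded sets within $\eta$ of their boundaries. A *coated* refinement also carries a blind law on $\mathcal X(D',W')$, which replaces specular reflection at round contacts.

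Let $S$ be a law on $\mathcal X(D,W)$. Let $E$ be a compact set on which $S$ is continuous. Let $t_0>0$ be such that free motions leaving $E\cup S(E)$ make no contact during $(0,t_0]$. To $s=(q,w)\in E$ associate the motion which starts at time $-t_0$ and would reach $(q,-w)$ freely at time 0.

We say that $S$ is *attained with $N$ impacts* if, for all such $E,t_0$ and every $\eta>0$, some refinement of size $\eta$ has the following property. Outside a subset of $E$ of measure $\eta$, the associated motion has at most $N$ impacts up to time $t_0$, all in $(-\eta,\eta)$. Moreover, its state at time $t_0$ is within $\eta$ of that of the free motion leaving $S(s)$ at time 0.

**Proposition 5.1.** *(i) Every simple blind law is attained with 3 impacts by uncoated polyhedral refinements.*

*(ii) Every simple law is attained with 5 impacts by coated refinements, with all these impacts at round contacts.*

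*Proof.* We use Lemma 4.2 for (i) and Lemma 4.3 for (ii). The construction is otherwise the same. Fix $E$, $t_0$ and a small $\eta$. It suffices to obtain errors $O(\eta)$.

*Step 1: cells.* Only finitely many families $(T_\lambda)$ occur. Choose for each a polyhedral cavity performing it, with compact set of data $\mathcal G$. Take the accuracy high enough and apply Chebyshev's inequality. After deleting from $E$ a set of measure $\eta$, we then have
$$\operatorname{Prob}\{(x,y):(x,\xi,y,\lambda)\in\mathcal G\}>1-\eta\qquad\text{for all }(q,\xi,\lambda)\in E.\tag{5.1}$$
Let $\zeta$ be a common tolerance from Lemma 4.1.

Choose tangent frames locally on $\partial D$ and on the faces of $W$. A round contact is described by its point on $D$, its point on $W$, and the spin $\sigma\in SO(d-1)$ relating the frames. Delete another set of measure $\eta$. We may then assume that $E$ lies over finitely many *cells* $\Omega_i\times F_j\times\Sigma_l$, on each of which $T$ is independent of $q$. Each of the three families consists of disjoint compact sets of arbitrarily small diameter.

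In each cell fix a configuration $q_0$ of $E$ and put $A=A_{q_0}$. For $q$ near $q_0$, let $Y(q)\in\mathbb R^m$ be minus the rolling coordinates of $\exp_{q_0}^{-1}q$. Take the cells so small that $A$ and $-dY_q$ agree with $A_q$ and the rolling coordinates, up to errors negligible compared with $\zeta$.

Apply Lemma 4.4 to each cell, with $\mathsf S$ the group of rotations about the wall normal, conjugated by $A$. Use an accuracy negligible compared with $\eta$, with $\zeta$, and with the gaps between the $\Sigma_l$. These finitely many locks and keys are now fixed.

*Step 2: pending states.* We refine the pair in finitely many rounds. A state $s\in E$ is *pending* for the current pair if:

- its motion first touches the wall at a round contact, in the hyperplane of the original face, with time, configuration and contact point close to the original ones;
- every free motion leaving that contact with velocity within $5\eta$ of that of $S(s)$ makes no further contact up to time $t_0$.

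The displacements allowed in successive rounds are summable. Their sum is negligible compared with $\eta$, $\zeta$ and the gaps between cells. Thus each pending state keeps its cell. For small $\eta$, all states are pending at the start and all the departures just described are uniformly transversal.

At each round we keep a compact set of pending states on which the first contact depends continuously. By compactness, sufficiently small changes of the pair affect their arrivals and departures only near the time and point of this contact. There the current wall is a half-space.

*Step 3: one round.* Select the cell $\Omega_i\times F_j\times\Sigma_l$ whose pending states have the largest measure $\mu$.

Choose a finite net in a neighborhood of all pending contact points on the current body. At each point of the net attach a short rod along the outer normal, all rods having the same length. Their ends lie on a smooth, strictly convex parallel surface. Take the net much finer than this length. Then, for almost every pending state, a single rod end reaches the wall first, and that rod is as nearly perpendicular to the wall as we wish.

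Fix a spin $\sigma_0$, to be chosen in Step 5, and a small $\epsilon$. Make the following changes.

- Replace the end of each rod near $\Omega_i$ by a copy of the key under $\epsilon A$, with its origin at the former rod end and its top joined to the shortened rod. Orient it to match the lock when the rod is perpendicular to the wall and the spin is $\sigma_0$.
- Give all other rods blank keys, with tips at the distance prescribed for this lock.
- Carve whole periods of the lock, mapped by $\epsilon A$, into a neighborhood of the pending contact points near $F_j$.
- Thicken the new segments by a radius much smaller than $\epsilon$.

Both bodies remain solids.

Let $b_*$ be the origin of the key which arrives first, and let $p_*$ be the origin of a period of the lock. In the selected cell use the coordinates
$$z=\epsilon^{-1}A^{-1}(qb_*-p_*),\qquad y=\epsilon^{-1}Y(q),\tag{5.2}$$
and measure time in units of $\epsilon\sqrt{1+|\lambda|^2}$. On arrival, $(\dot z,\dot y)=(-v(\xi),\lambda)$ up to a negligible error.

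In case (ii) we coat the copies of the mirrors as follows. At a round contact with such a face, identify the impulse space with $\mathbb R^d$ by an isometry taking its unit normal to the normal of the cavity mirror. Choose the isometry as close as possible to $A^{-1}$ applied to the velocity of the contact point. Then use the involution of the cavity at the corresponding point and at the clock reading $Y(q)/\epsilon$. This is a blind law, since the clock reading depends only on $q$. The same prescription is used after later rounds.

*Step 4: outcomes.* The state at which $b_*$ would freely reach the wall has an absolutely continuous distribution, independent of $\epsilon$. On this hypersurface of configurations, $q\mapsto(qb_*,Y(q))$ is a local diffeomorphism. By the Riemann–Lebesgue lemma, as $\epsilon\to0$ the arrival values $(x,y)$ become uniform modulo their periods and independent of the state. The placement of the key is $(x,\sigma\sigma_0^{-1})$, up to an arbitrarily small tilt. The position relative to the lock equidistributes in the other cells as well.

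**Claim 1.** *Except for a set of arbitrarily small measure, states whose keys do not fall remain pending.*

Discard the placements with a tip very near the rim of a mouth. Their proportion is small, uniformly in the spin. In the remaining ones, some tip is over a flat part of the wall, and the tips over mouths are at a definite distance from the lock. If the tilt is small enough, the first contact is made by the lowest tip over a flat part. This tip is unique for almost every state, and after thickening the contact is round. The other legs have then entered their pits by an arbitrarily small amount, so every uniformly transversal departure clears the lock. This proves the claim.

**Claim 2.** *Suppose a state of the selected cell has $\sigma\sigma_0^{-1}\in V$, and its datum lies in a sufficiently small fixed open neighborhood of $\mathcal G$. Except for a set of arbitrarily small measure, its motion has at most 3 (respectively 5) impacts and departs with velocity within $5\eta$ of that of $S(s)$. This persists under all sufficiently small later rounds.*

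We check that (5.2) is a $\zeta$-orbit. During a bounded rescaled time, the acceleration and the change of orientation are $O(\epsilon)$. This gives O1. All other rods stay clear of the wall as $\epsilon\to0$, so Lemma 4.4(iii) gives O2.

In the situation of O3, the leg is transversal to the mirror. Hence contact occurs on the corresponding face, at a point negligibly far from $t_k+z$. The velocity of that point is negligibly far from $\dot z$, and its kinetic metric is negligibly far from the Euclidean one. Lemma 3.1, or the definition of the coating, now gives O3.

Lemma 4.1 yields the number of impacts and the exit velocity. At the end of the orbit the key is above the wall and rising. By Step 2 there is no further contact.

This verification is unaffected if the body is enlarged by a sufficiently small amount. Later rounds make only such enlargements, and they carve the wall away from the mirrors already built. This proves the claim.

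We call a compact set of these states *served*, and remove it from the pending set.

*Step 5: counting.* Let $\alpha(\sigma_0)$ be the measure of the states of the selected cell with $\sigma\sigma_0^{-1}\in V$ and datum in $\mathcal G$, computed in the limit $\epsilon\to0$. Let $\alpha'(\sigma_0)$ be the corresponding measure of those whose placement falls or lies in $Q\times V$. Average over $\sigma_0$ with Haar measure. By (5.1) and Lemma 4.4(ii),
$$\int\alpha\ge(1-\eta)\varrho\mu,\qquad \int\alpha'\le(1+\eta)\varrho\mu .$$
We can therefore choose $\sigma_0$ with
$$\alpha\ge(1-3\eta)\alpha'+\eta\varrho\mu.$$
Since $\alpha>0$, this spin is close to $\Sigma_l$. No state of another cell falls: it has a blank key, or meets no new pit, or has the wrong spin.

Let $G_k$ be the measure served in round $k$, let $H_k$ be the decrease in pending measure, and let $\mu_k$ be the value of $\mu$. Let $\varrho_0>0$ be the least $\varrho$ over the cells. Making the exceptional sets small enough, we obtain
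$$G_k\ge(1-3\eta)H_k+\tfrac12\eta\varrho_0\mu_k .\tag{5.3}$$
Since $\sum G_k\le\Lambda(E)$, we have $\mu_k\to0$. There are finitely many cells, so the pending measure is below $\eta$ after finitely many rounds. Summing (5.3) shows that all but $O(\eta)$ of $E$ has then been served.

In case (i), finally enlarge the body slightly to a polyhedral solid, as Claim 2 permits. In case (ii), the impacts of served motions occur between thickened segments and interiors of faces. Two different end balls touch the same face only for a null set of orientations. By preservation of measure, almost every served motion therefore has only round contacts. $\square$

### 5.3 Removing the coatings

**Proposition 5.2.** *Every simple law is attained with 15 impacts by uncoated polyhedral refinements.*

*Proof.* By Lemma 3.3 and Proposition 5.1(i), every blind law is attained with 3 impacts by uncoated polyhedral refinements.

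Take a coated refinement $(D',W')$ from Proposition 5.1(ii), with blind law $S'$. Discard a further small set of served states. By Lusin's theorem, we may assume that all their impact states lie in a compact subset of $\mathcal X(D',W')$ on which $S'$ is continuous. Apply the preceding paragraph to $S'$ on this set, with errors tending to zero.

Split the served motions, up to a small set, into finitely many groups. In each group use a fixed subdivision of time, whose intervals either contain no impact or are short and contain one impact in their interior. On each interval, the flow maps of the uncoated refinements converge in Liouville measure to that of the coated system. Here we use that Liouville measure is the product of flux measure and time.

These convergences may be composed. Indeed, suppose that injective measure-preserving maps $f_j$ converge in measure to such a map $f$ on a set $Z$ of finite measure. By regularity of measure, $f_j^{-1}Z'\cap Z$ converges in measure to $f^{-1}Z'\cap Z$ for each measurable $Z'$. Now let $g_j\to g$ in measure on $f(Z)$. Partitioning $f(Z)$ into sets on which $g$ is nearly constant gives $g_jf_j\to gf$ in measure.

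The same observation shows that the exceptional sets of the intervals are visited by a vanishing proportion of motions. Each of the five coated impacts is thus replaced by at most three specular ones. $\square$

*Proof of Theorem 1.1, (a)$\Rightarrow$(c).* By Lemma 3.3 and a diagonal argument, it suffices to treat a simple law $S$ on $\mathcal X$.

For small $h>0$, the body $D_0^h$ is smooth with positive curvature. Its round contacts with $W_0$ form the downward translate of $\mathbf P$ by $h$. Choose coordinates (1.2) on this translate which converge to those on $\mathbf P$ as $h\to0$. The maps $T_{q,\lambda}$ of $S$ then define a simple law $S_h$ on $\mathcal X(D_0^h,W_0)$.

The free flights between $\mathbf P$ and its translate preserve flux and tend locally uniformly to the identity. Since $S$ is continuous almost everywhere, the map obtained by flying in, applying $S_h$, and flying out converges to $S$ in measure.

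Apply Proposition 5.2 to $S_h$, or Proposition 5.1(i) in the blind case. Use compact sets which exhaust $\mathcal X$ up to a null set, and errors much smaller than $h$. The resulting polyhedral solids form pairs of depth $h$. Their collision laws converge to $S$ in measure as $h\to0$. Outside sets of vanishing measure they have at most 15 impacts, and at most 3 in the blind case. $\square$
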